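# Critical multitype branching processes with immigration in random environment: limit law, life periods and recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a multitype branching process with immigration in an i.i.d. environment whose products of mean matrices oscillate. For such products we obtain a Wiener–Hopf factorization and a Spitzer formula without moment assumptions. From these we derive a limit theorem for the population divided by its quenched mean, a local limit theorem, and a necessary and sufficient condition for regular variation of the tail of the life period. When the environment has a logarithmic moment of order $2+\delta$, we also find the exact asymptotics of this tail under heavy-tailed immigration, and hence the exact boundary between recurrence and transience.

## 1. Introduction and statement of main results

Fix the number of types $d\ge1$. Populations are row vectors in $\mathbf N_0^d$. We write $|x|$ for the $\ell^1$ norm and put $\bar x=x/|x|$. Inequalities between vectors or matrices are entrywise. For a nonnegative matrix $M$, let $\|M\|$ be its largest row sum and $r(M)$ its spectral radius.

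The *environment* is an i.i.d. sequence $Q_n=(F_n^{(1)},\dots,F_n^{(d)},G_n)$ of tuples of laws on $\mathbf N_0^d$. The components of one tuple may be dependent. Given the environment, a group $\eta_n$ of immigrants with law $G_n$ joins generation $n-1$. Every particle of type $i$ then independently produces children according to $F_n^{(i)}$. These children form $Z_n$, and $Z_0=0$.

Let $M_n$ be the matrix whose $i$th row is the mean of $F_n^{(i)}$. Let $\mu_n$ be the mean of $G_n$, assumed nonzero. Set

$$M_{j,n}=M_{j+1}\cdots M_n,\quad X_n=\ln\|M_n\|,\quad S_n=\ln\|M_{0,n}\|,\quad r_n=r(M_{0,n}),$$

$$\zeta_n=\|M_n\|^{-2}\max_i\sum_z|z|(|z|-1)F_n^{(i)}(\{z\}).$$

Put $L_n=\min_{0\le k\le n}S_k$, and let $\tau_n$ be the first time this minimum is attained.

**Hypothesis A.**

- (A1) There are a primitive matrix $J$ of zeros and ones and a constant $K$ such that a.s. $0<\|M_1\|<\infty$ and $K^{-1}\|M_1\|J\le M_1\le\|M_1\|J$.
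- (A2) Both $\mathbf P(r_1<1)$ and $\mathbf P(r_1>1)$ are positive.
- (A3) $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$ a.s.

For $d=1$ this says only that the associated random walk is finite and oscillates. For $J>0$, (A1) is the Furstenberg–Kesten condition.

A case of special interest is

$$\{C_n^{-1}S_{\lfloor nt\rfloor}\}\stackrel{D}{\to}W,\qquad \rho:=\mathbf P(W(1)>0)\in(0,1),\tag{1}$$

where $W$ is a strictly $\alpha$-stable Lévy process, $\alpha\in(0,2]$, and $C_n$ is regularly varying with index $1/\alpha$.

We call a nonnegative function $\psi_1$ of $Q_1$ *admissible* if one of the following holds for some $\varepsilon>0$:

- (i) $\mathbf E\big((\ln^+\psi_1)^{2+\varepsilon}\mid M_1\big)$ is a.s. bounded by a constant;
- (ii) relation (1) holds and $\mathbf E(\ln^+\psi_1)^{\alpha+\varepsilon}<\infty$.

We next construct the limiting environment. A *word* $w$ is a finite sequence of possible values of $Q_1$, called *letters*. Its length is $|w|$, and $M_w$ is the product of its mean matrices. Let $\Pi$ be the measure on words obtained by adding the laws of $Q_1\cdots Q_n$ over $n\ge0$.

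By (A2) and the Perron–Frobenius theorem, there are positive rational column vectors $h_\pm$ such that $M_1h_-<h_-$ and $M_1h_+>h_+$ each have positive probability. A word is

- *descending* if $M_wh_-<h_-$ for each of its nonempty suffixes $w$;
- *ascending* if $M_wh_+>h_+$ for each of its nonempty prefixes $w$;
- *neutral* if it has no nonempty descending prefix and no nonempty ascending suffix.

A *block* of a class of words is a nonempty member that is not a concatenation of two nonempty members. By Lemmas 2 and 3, the descending blocks and the ascending blocks each have $\Pi$-measure one, and the neutral words have finite measure. Take independent descending blocks $D_i^*$, ascending blocks $A_i^*$ and a neutral word $B^*$ with these laws, the last one normalized. Form the two-sided environment

$$\cdots D_2^*D_1^*B^*A_1^*A_2^*\cdots,$$

with time $0$ at the right end of $B^*$. Objects built from it carry an asterisk.

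Let $Z_k^*$ be the process in this environment with immigration at all integer times, and let $m_k^*$ be its quenched mean. Let the column $e_k$ be the limiting direction of $M^*_{k,n}\mathbf 1^{\top}$ as $n\to\infty$, normalized by $|e_k|=1$. For admissible $|\mu_1|$, Lemmas 5 and 6 show that

$$\gamma=\lim_{k\to\infty}\frac{Z_k^*e_k}{m_k^*e_k}$$

exists a.s. Let $\gamma_0,\gamma_1,\dots$ be independent copies of $\gamma$, independent of $\{Q_n\}$. Finally, set

$$m_n=\sum_{j=1}^n\mu_jM_{j-1,n},\qquad Y_n=|Z_n|/|m_n|.$$

**Theorem 1.** *Let Hypothesis A hold and let $|\mu_1|$ be admissible. Then $Y_n\stackrel{D}{\to}\gamma$, and $|Z_n-Y_nm_n|/|m_n|\to0$ in probability. For every bounded Lipschitz function $f$ on $\mathbf R^k$,*

$$\mathbf Ef(Y_{n_1},\dots,Y_{n_k})-\mathbf Ef(\gamma_{\tau_{n_1}},\dots,\gamma_{\tau_{n_k}})\to0\tag{2}$$

*as $n_1$ and all the differences $n_{j+1}-n_j$ tend to infinity. If $\zeta_1$ is also admissible, then $\gamma>0$ a.s. and $\mathbf E\gamma=1$.*

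Under (1), the infima of $W$ over nonoverlapping intervals are a.s. distinct. Hence (2) gives finite-dimensional convergence of $\{Y_{\lfloor nt\rfloor},t>0\}$. The limit takes a fresh independent copy of $\gamma$ whenever the running infimum of $W$ has changed.

Without conditioning on the environment, $\{Z_n\}$ is a Markov chain. We consider it on the states accessible from $0$. Its *life period* is $T=\min\{n\ge1:Z_n=0\}$.

**Hypothesis B.** With positive probability, $r_1<1$ and $F_1^{(i)}(\{0\})>0$ for all $i$.

This makes the chain irreducible and aperiodic. For $d=1$ it follows from Hypothesis A. In the recurrent case, $\lambda$ denotes the invariant measure with $\lambda(0)=1$.

**Theorem 2.** *Let Hypotheses A and B hold, and let $|\mu_1|$ and $\zeta_1$ be admissible. Then the chain is null recurrent and, for some $\theta\in(0,\infty)$,*

$$\sum_{n\ge0}s^n\mathbf P(T>n)\sim\theta\exp\sum_{n\ge1}\frac{s^n}{n}\mathbf P(r_n>1),\qquad s\uparrow1.\tag{3}$$

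*For $\rho\in(0,1)$, the sequence $\mathbf P(T>n)$ is regularly varying with index $\rho-1$ if and only if*

$$\frac1n\sum_{k=1}^n\mathbf P(r_k>1)\to\rho.\tag{4}$$

*In that case, for all states $x,z$,*

$$\mathbf P_x(Z_n=z)\sim\frac{\sin\pi\rho}{\pi}\,\frac{\lambda(z)}{n\,\mathbf P(T>n)}.\tag{5}$$

Heavier immigration changes the exponent and eventually destroys recurrence. Set

$$q(x)=\mathbf P(\ln|\eta_1|>x),\qquad \sigma^2=\lim_{n\to\infty}n^{-1}\mathbf ES_n^2.$$

Under the conditions of the next theorem, $0<\sigma^2<\infty$. Let $\varphi$ be the unique positive nonincreasing solution of

$$\sigma^2\varphi''=2q\varphi\ \text{ on }(0,\infty),\qquad\varphi(0)=1,$$

and put $\Lambda(x)=\int_0^x\varphi$.

**Theorem 3.** *Let Hypotheses A and B hold. Suppose that $\mathbf E(|X_1|+\ln^+\zeta_1)^{2+\delta}<\infty$ for some $\delta\in(0,1]$, and that $x^2q(x)\to c\in[0,\infty]$. Then, for some $\theta\in(0,\infty)$,*

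$$\mathbf P(T>n)\sim\frac{\theta}{\Lambda(\sqrt n)}.\tag{6}$$

*In particular, the chain is recurrent if and only if $\int_0^\infty\varphi=\infty$. It is recurrent for $c<\sigma^2$ and transient for $c>\sigma^2$.*

*For $c<\sigma^2$, the tail of $T$ is regularly varying with index $\rho-1$ and (5) holds, where now*

$$\rho=\tfrac14\Big(1+\sqrt{1+8c/\sigma^2}\Big).$$

*The tail is of exact order $n^{-1/2}$ if and only if $\mathbf E(\ln^+|\eta_1|)^2<\infty$.*

For $d=1$ under condition (ii), the limit theorem for $Y_n$ is due to Afanasyev [1], who builds on the theory in [2]. We follow his idea that only immigrants arriving near $\tau_n$ matter.

Dyakonova, Li, Vatutin and Zhang [8] proved regular variation of the life period tail for one type and geometric offspring laws. They assume the Spitzer–Doney condition and further restrictions on the immigration. For a constant environment the problem goes back to Zubkov [25]. A local limit theorem for the scalar affine recursion is in [15].

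For one type, Bauernschubert [5] proved recurrence under a logarithmic moment of order $2+\varepsilon$ of the immigration. She proved transience when $q(x)\ge x^{-a}$ for large $x$ and some $a<2$; see also [12]. Sufficient conditions for critical affine recursions are given in [3], [4] and [7]. To our knowledge, Theorem 3, and Theorem 2 for general offspring laws, are new even for $d=1$.

Multitype processes with immigration were treated in [13] and [18] in the subcritical case and in [22] in the supercritical case. Critical multitype processes without immigration were studied in [16] and [24], under moment assumptions that make $S_n$ diffusive.

Our factorization is modelled on Spitzer's cyclic argument [21] and on factorizations of free monoids [19]. Descending words resemble the hyperbolic times of smooth dynamics. For $d=1$ the limiting environment is Golosov's valley [9], built as in Tanaka [23]. The martingale normalization is that of [10], and Lemma 8 uses Lamperti's method of test functions [14].

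## 2. Auxiliary statements

Hypothesis A is assumed throughout. The letter $C$ denotes constants that may change from line to line, and $S(w)=\ln\|M_w\|$.

**Lemma 1.** *There are $c_0>0$ and $\varkappa<1$ such that, for all words $w$ and all nonzero $x,x'\ge0$,*

$$e^{-c_0}|x|\,\|M_w\|\le|xM_w|\le|x|\,\|M_w\|,\qquad|\overline{xM_w}-\overline{x'M_w}|\le C\varkappa^{|w|}|\bar x-\bar x'|.$$

*The same holds for the transposed matrices. Moreover,*

$$-c_0\le S(ww')-S(w)-S(w')\le0,\qquad-c_0\le\ln r(M_w)-S(w)\le0.\tag{7}$$

*Proof.* Choose $k$ with $J^k>0$. For $|w|\le2k$, the matrix $M_w$ is entrywise comparable to a multiple of $J^{|w|}$, which has no zero row or column. A longer word begins and ends with $k$ letters whose product has comparable positive entries. So all entries of its matrix are comparable too. This gives the first estimate, and (7) follows from it.

After $k$ letters, the Hilbert distance between the two images is at most $C|\bar x-\bar x'|$. Each further group of $k$ letters contracts it by a fixed factor, by Birkhoff's theorem [20, Chapter 3]. For shorter words the second estimate follows from the first. ∎

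In particular, the vectors $e_k$ exist, their coordinates are bounded away from zero, and $M^*_{k+1}e_{k+1}$ is proportional to $e_k$.

Call a class $\mathcal L$ of words *regenerative* if it contains the empty word, is closed under concatenation, and is closed either under taking suffixes or under taking prefixes. Put

$$\Gamma_{\mathcal L}(s)=\sum_{n\ge0}s^n\mathbf P(Q_1\cdots Q_n\in\mathcal L).$$

**Lemma 2.** *Let $\mathcal L$ be regenerative.*

*(a) The coefficients of $\Gamma_{\mathcal L}$ are nonincreasing. Every member of $\mathcal L$ is a concatenation of blocks in a unique way. If $\Gamma_{\mathcal L}(1)=\infty$, the blocks have total measure one.*

*(b) We have $\Gamma_{\mathcal L}(s)=\exp\sum_{n\ge1}\omega_ns^n/n$, where $\omega_n$ is the probability that some cyclic shift of $Q_1\cdots Q_n$ lies in $\mathcal L$.*

*(c) Let $\Gamma_{\mathcal L}(1)=\infty$. Take i.i.d. blocks, and let $\Theta_i$ be the total length of the first $i$. Let $E_i$ be decreasing events, with $E_i$ determined by the first $i$ blocks. Then, as $s\uparrow1$,*

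$$\frac{1}{\Gamma_{\mathcal L}(s)}\,\mathbf E\sum_{i\ge0}s^{\Theta_i}I_{E_i}\to\mathbf P\Big(\bigcap_iE_i\Big).$$

*Proof.* By symmetry we may take $\mathcal L$ closed under suffixes.

(a) Closure under suffixes gives the monotonicity. Cut a member of $\mathcal L$ after each prefix that lies in $\mathcal L$. The two closure properties show that the pieces are blocks, and that any decomposition into blocks has exactly these cuts. Thus $\Gamma_{\mathcal L}(s)=(1-\sum_k f_ks^k)^{-1}$, where $f_k$ is the measure of the blocks of length $k$. The last assertion follows.

(b) Place the word on a circle. Mark each position at which cutting gives a member of $\mathcal L$. If position $0$ is marked, then position $j$ is marked exactly when the prefix of length $j$ lies in $\mathcal L$. When marks exist, the gaps between them add up to $n$. Cyclic invariance of the law therefore gives

$$\omega_n=\sum_kkf_k\,\mathbf P(Q_1\cdots Q_{n-k}\in\mathcal L).$$

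This is the $n$th coefficient of $s\Gamma_{\mathcal L}'/\Gamma_{\mathcal L}$.

(c) Put $\Sigma=\sum_is^{\Theta_i}$ and $E_\infty=\bigcap_i E_i$. Then $\mathbf E\Sigma^2\le2\Gamma_{\mathcal L}(s)^2$. The sum in question differs from $I_{E_m}\sum_{i\ge m}s^{\Theta_i}$ by at most $m+\Sigma I_{E_m\setminus E_\infty}$. Also,

$$\mathbf E\Big(I_{E_m}\sum_{i\ge m}s^{\Theta_i}\Big)=\mathbf E(s^{\Theta_m};E_m)\,\Gamma_{\mathcal L}(s).$$

Apply the Cauchy–Schwarz inequality, let $s\uparrow1$, and then let $m\to\infty$. ∎

The classes $\mathcal D$ of descending words and $\mathcal A$ of ascending words are regenerative. Write

$$U(s)=\Gamma_{\mathcal D}(s)=\sum u_ns^n,\qquad V(s)=\Gamma_{\mathcal A}(s)=\sum v_ns^n,\qquad c_n'=\sum_{k=0}^nu_kv_{n-k}.$$

Let $\chi_k$ be the measure of the neutral words of length $k$, and put $\chi=\sum_k\chi_k$.

**Lemma 3.** *Every word is, in a unique way, a descending word followed by a neutral word and an ascending word. We have*

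$$\chi<\infty,\qquad U(1)=V(1)=\infty,\qquad u_n,v_n\to0,\qquad c_n'\to1/\chi.$$

*Moreover, with constants $K_\pm\in(0,1]$, as $s\uparrow1$,*

$$U(s)\sim K_-\exp\sum_n\frac{s^n}{n}\mathbf P(r_n\le1),\qquad V(s)\sim K_+\exp\sum_n\frac{s^n}{n}\mathbf P(r_n>1).\tag{8}$$

*Proof.* A nonempty descending word has spectral radius less than one. A nonempty ascending word has spectral radius greater than one. Hence a descending prefix and an ascending suffix cannot overlap, since the overlap would belong to both classes.

Take the longest descending prefix and the longest ascending suffix. The word between them is neutral by maximality. Conversely, in any factorization of the stated kind the prefix and suffix are the longest ones, by neutrality and the absence of overlaps. This proves existence and uniqueness, and gives

$$\sum_{k=0}^n\chi_kc'_{n-k}=1.\tag{9}$$

Let $\mathcal D'$ consist of the words all of whose suffixes have $S\le c_0$. Let $\mathcal A'$ consist of those all of whose prefixes have $S\ge0$. By (7), cutting at $\tau_n$ splits a word into a member of $\mathcal D'$ and a member of $\mathcal A'$.

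Choose $a<1$ and a set of letters of positive probability on which $M h_-\le ah_-$ and $S$ is bounded. Appending a fixed, sufficiently large number of these letters turns every member of $\mathcal D'$ into a member of $\mathcal D$. Likewise, prepending a fixed number of suitable expanding letters maps $\mathcal A'$ into $\mathcal A$. Both operations change $S$ by a bounded amount. By Lemma 2(a),

$$\mathbf P(Q_1\cdots Q_n\in\mathcal D')\le Cu_n,\qquad\mathbf P(Q_1\cdots Q_n\in\mathcal A')\le Cv_n.\tag{10}$$

Thus $C^{-1}\le c_n'\le1$, and (9) gives $\chi<\infty$.

Let $\omega_n^-$ and $\omega_n^+$ be the numbers of Lemma 2(b) for $\mathcal D$ and $\mathcal A$. The spectral radius is invariant under cyclic shifts, so

$$\omega_n^-\le\mathbf P(r_n\le1),\qquad\omega_n^+\le\mathbf P(r_n>1).$$

On the other hand,

$$\exp\Big(-\sum_n\frac{s^n}{n}(1-\omega_n^--\omega_n^+)\Big)=(1-s)U(s)V(s)\ge C^{-1}.$$

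Hence the deficits in both inequalities are summable with weight $1/n$. This proves (8). So far (A3) has not been used.

By (A3), $v_n\le\mathbf P(L_n\ge-C)\to0$. Since $c_n'\ge C^{-1}$, this forces $U(1)=\infty$.

Now apply what has been proved to the matrices $M_n^{\top}$. This leaves the law of each $r_n$ unchanged. By time reversal, the probability of a descending word of length $n$ for these matrices is at most $\mathbf P(\max_{k\le n}S_k\le C)$, which tends to zero. So their ascending series diverges at $1$. By (8), $\sum_n\mathbf P(r_n>1)/n=\infty$, and hence $V(1)=\infty$.

Since $u_n\sum_{k\le n}v_k\le c_n'\le1$, we get $u_n\to0$. Finally,

$$c'_{n+1}-c'_n=u_{n+1}-\sum_{k=0}^nu_{n-k}(v_k-v_{k+1})\to0.$$

Together with (9) this gives $c_n'\to1/\chi$. ∎

Write the factorization in blocks as

$$Q_1\cdots Q_n=D_{\nu^-}\cdots D_1\,B\,A_1\cdots A_{\nu^+},$$

and let $B$ occupy the times $(a_n,b_n]$. We call $D_I\cdots D_1BA_1\cdots A_I$ the *$I$-core*.

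**Lemma 4.**

*(a) For fixed $I$, the $I$-core exists with probability tending to one. It converges in total variation to $D_I^*\cdots D_1^*B^*A_1^*\cdots A_I^*$. Given the core, the law of the two words outside it depends only on $n$ and the length of the core. The same holds with different numbers of blocks on the two sides.*

*(b) The sequence $(A_1,\dots,A_{\nu^+})$ is distributed as $(A_1^*,\dots,A^*_{\nu(n)})$, where $\nu(n)$ is the largest number of initial blocks with total length at most $n$. The analogous statement holds for $(D_1,\dots,D_{\nu^-})$.*

*(c) We have $\max_k\mathbf P(a_n=k)\to0$.*

*Proof.* (a) By uniqueness of the factorization, the words outside a prescribed core range over all pairs of a descending and an ascending word of the right total length. So a core of length $l$ has density $c'_{n-l}$ with respect to the product of the measures of its pieces. Lemma 3 and Scheffé's lemma give the convergence.

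(b) Read from left to right, the descending blocks are the cycles of a renewal process that are completed by time $n$. The event that exactly $i$ cycles are completed is symmetric in the first $i$ cycles. Their order can therefore be reversed without changing the law. For ascending blocks, read from right to left.

(c) We have $\mathbf P(a_n=k)=u_k\mathbf P(|D_1^*|>n-k)$. ∎

Define the positive *heights* of blocks by

$$H^-(D)=-\ln\max_i\frac{(M_Dh_-)_i}{(h_-)_i},\qquad H^+(A)=\ln\min_i\frac{(M_Ah_+)_i}{(h_+)_i}.$$

They differ from $-S(D)$ and $S(A)$ by bounded amounts. Writing $H_i^\pm$ for the heights of the $i$th blocks, we have

$$S(D_I\cdots D_1)\le C-\sum_{i\le I}H_i^-,\qquad S(A_1\cdots A_I)\ge\sum_{i\le I}H_i^+-C.\tag{11}$$

Consequently, for $k$ to the left and to the right of the $I$-core respectively,

$$S_k\ge S_{a_n}+\sum_{i\le I}H_i^--C,\qquad S_k\ge S_{b_n}+\sum_{i\le I}H_i^+-C.\tag{12}$$

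In particular, $\tau_n-a_n$, $S_{a_n}-L_n$ and $S_{b_n}-L_n$ are tight.

Put $S_j^*=\ln\|M^*_{0,j}\|$ for $j\ge0$, and $S_j^*=-\ln\|M^*_{j,0}\|$ for $j<0$.

**Lemma 5.** *If $\psi_1$ is admissible, then $\sum_{j\in\mathbf Z}\psi_j^*e^{-S^*_{j-1}}<\infty$ a.s.*

*Proof.* Let $g_\pm$ be the renewal functions of the heights $H^\pm$ of the blocks $A_i^*$ and $D_i^*$. By Wald's identity,

$$g_\pm(x)\le\frac{2x}{\mathbf E\min(H^\pm,x)}\le C(1+x),\qquad x>0.\tag{13}$$

For $x\ge0$, let $V_x(s)$ be the generating function of the words all of whose prefixes have $S\ge-x$. Let $U_x(s)$ be that of the words all of whose suffixes have $S\le x$.

Cut a word counted by $V_x$ at its minimum. The first part lies in $\mathcal D'$ and has $S\ge-x$. By the appending operation of Lemma 3 and by (11), such words have total measure at most $Cg_-(x+C)$. The second part lies in $\mathcal A'$. Using (10), and arguing in the same way for $U_x$, we obtain

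$$V_x(s)\le Cg_-(x+C)V(s),\qquad U_x(s)\le Cg_+(x+C)U(s).\tag{14}$$

Let $y_j$ be a nonnegative function of the letter $Q_j$, and suppose that $S_{j-1}\le L_n+y_j+C$. After enlarging $C$, the word before letter $j$ is counted by $U_{y_j+C}$. The word after it is counted by $V_{y_j+X_j^++C}$. Since $(1-s)U(s)V(s)\le1$, (14) bounds the Abel mean over $n$ of the expected number of such indices $j$.

Let $L^*$ be the minimum of $S^*$ over the times of $B^*$, both endpoints included. By (12) with $I=0$, Lemma 4(a) and Fatou's lemma,

$$\mathbf E\#\{j:S^*_{j-1}\le L^*+y_j^*\}\le C\,\mathbf E\big[g_+(y_1+C)\,g_-(y_1+X_1^++C)\big].\tag{15}$$

For a constant level $x$ we can cut between two letters instead. This gives

$$\mathbf E\#\{j:S_j^*\le L^*+x\}\le Cg_+(x+C)g_-(x+C)\le C(1+x)^2.$$

Therefore $\sum_je^{-S_j^*/2}$ and $\sum_j(1+|S_j^*|)^{-2-\varepsilon}$ converge a.s. It remains to show that $\ln^+\psi_j^*\le S^*_{j-1}/2$ for all but finitely many $j$.

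The classes of words are defined through the matrices only. So, given all matrices, each starred letter has the original conditional law given its own matrix. In case (i) the claim follows from the Markov inequality and the Borel–Cantelli lemma.

Consider case (ii). By (7), $\mathbf P(r_n>1)\to\rho$. Hence (8) gives $\sum_{k\le n}v_k\le n^{\rho+o(1)}$. The event $S_n-L_n\ge2C_n$ has probability bounded away from zero for large $n$. Also, $S_n-L_n$ is at most $\sum_{i\le\nu^+}(H_i^++C)$ plus a tight term. Lemma 4(b) and Wald's identity yield, for large $n$,

$$\Big(\sum_{k\le n}v_k\Big)\mathbf E\min(H^++C,C_n)\ge C^{-1}C_n.$$

For $x\ge1$ we have $\mathbf E\min(H^++C,x)\le C\,\mathbf E\min(H^+,x)$ with a new constant. So (13) gives $g_+(x)\le x^{\alpha\rho+o(1)}$. Using $-L_n$ in the same way, $g_-(x)\le x^{\alpha(1-\rho)+o(1)}$.

By (1) and (7), $\max_{j\le n}|X_j|/C_n$ is tight. Thus $X_1$ has all absolute moments of order less than $\alpha$. Hölder's inequality now shows that the right side of (15) is finite for $y_1=3\ln^+\psi_1$. The claim follows. ∎

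We shall need a variance bound. Let $N$ count the descendants in generation $n$ of a nonzero group $z$ in generation $j$. Classify pairs of descendants by their last common ancestor and use Lemma 1. For a fixed environment this gives

$$\frac{\operatorname{Var}N}{(\mathbf EN)^2}\le\frac{C}{|z|}\Big(\frac1{\|M_{j,n}\|}+\sum_{l=j+1}^n\frac{\zeta_l}{\|M_{j,l-1}\|}\Big).\tag{16}$$

Indeed, for one ancestor, the expected number of ordered pairs separating at step $l$ is at most $\|M_{j,l-1}\|\zeta_l\|M_l\|^2\|M_{l,n}\|^2$.

In the environment $A_1^*A_2^*\cdots$, let $Z_k^z$ be the process with immigration started from $z$. Let $\Theta_i$ be the end of the $i$th block. For a real vector $y\ge0$, put

$$x_k=\mathbf 1M^*_{0,k},\qquad m_k^y=yM^*_{0,k}+\sum_{j=1}^k\mu_j^*M^*_{j-1,k},\qquad\xi(y)=ye_0+\sum_{k\ge0}\frac{\mu^*_{k+1}e_k}{x_ke_k}.$$

**Lemma 6.** *Let $|\mu_1|$ be admissible.*

*(a) Almost surely $0<\xi(y)<\infty$ and $|m_k^y-\xi(y)x_k|=o(|x_k|)$, locally uniformly in $y$. The limit $\Xi(z)=\lim_kZ_k^ze_k/(x_ke_k)$ exists a.s.*

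*(b) We have $|Z_k^z-\Xi(z)x_k|/|x_k|\to0$ in probability, both along $k=\Theta_i$ and along $k=\Theta_{\nu(n)}$.*

*(c) Let $\zeta_1$ be admissible too. Then $\Xi(z)>0$ a.s., and its quenched mean is $\xi(z)$. Moreover, $\mathbf P(Z_k^0\ne0\text{ for all }k\ge1)>0$.*

*Proof.* (a) Lemma 5 shows that $\xi$ is finite. By Lemma 1, each term of $m_k^y$ becomes parallel to $x_k$. Dominated convergence gives the assertion about means. For a fixed environment, $Z_k^ze_k/(x_ke_k)$ is a nonnegative submartingale whose mean increases to $\xi(z)$. Hence it converges.

(b) Fix $R$. Let $w$ consist of the last $R$ blocks before $k$, and put $k'=k-|w|$. In the first case $w$ has the law of $R$ independent blocks. In the second case its law on $\{\nu(n)\ge R\}$ is dominated by that law, by the symmetry used in Lemma 4(b).

By the law of large numbers in $L^1$, for every $\varepsilon>0$,

$$\mathbf E\big(|Z_k^z-Z_{k'}^zM_w|\ \big|\ \text{environment},\,Z^z_{k'}\big)\le\varepsilon|Z^z_{k'}|+C(w,\varepsilon),$$

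where $C(w,\varepsilon)$ is finite a.s. By (a), $\sup_j|Z_j^z|/|x_j|<\infty$. Also $|x_{k'}|\le C|x_k|$ and $|x_k|\to\infty$. Hence $(Z_k^z-Z^z_{k'}M_w)/|x_k|\to0$ in probability.

By Lemma 1, $Z^z_{k'}M_w$ is a multiple of $x_k$ up to a relative error $C\varkappa^R$. Multiplying by $e_k$ identifies the multiple. Now let $R\to\infty$.

(c) By (16) and Lemma 5, the martingale of the family of any one particle is bounded in quenched $L^2$. So its limit has full mean. Summing over initial particles and immigrants shows that the quenched mean of $\Xi(z)$ is at least $\xi(z)$. Fatou's lemma gives equality.

With positive probability, the first group of immigrants contains a particle whose family has a positive limit. Such a family never dies out. The corresponding events for the first groups of the successive blocks form a stationary ergodic sequence. Hence one of them occurs a.s. ∎

Put $p_n=\mathbf P(Z_n=0)$, $\mathcal P(s)=\sum p_ns^n$ and $\mathcal T(s)=\sum s^n\mathbf P(T>n)$. Decomposing at the last zero gives

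$$(1-s)\mathcal P(s)\mathcal T(s)=1.\tag{17}$$

**Lemma 7.** *Let Hypothesis B hold. If $\mathbf P(T>n)$ is regularly varying with index $\rho-1\in(-1,0)$, then (5) holds.*

*Proof.* Enlarge the letter $Q_n$ by $\eta_n$ and by a sequence of offspring vectors for each type. The letters remain i.i.d., and each acts on populations as an increasing map. The words that send $0$ to $0$ form a class $\mathcal Z$ closed under concatenation and suffixes. Thus $\mathcal Z$ is regenerative, $\Gamma_{\mathcal Z}=\mathcal P$, and $p_n$ is nonincreasing.

Karamata's Tauberian theorem for monotone coefficients [6, Corollary 1.7.3] and (17) give $np_n\mathbf P(T>n)\to\pi^{-1}\sin\pi\rho$. In particular $p_{n+1}/p_n\to1$. For an irreducible aperiodic recurrent chain, this ratio condition implies $\mathbf P_x(Z_n=z)/p_n\to\lambda(z)$, by Orey's theorem [17]. ∎

For the rest of this section we assume the conditions of Theorem 3.

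By Lemma 1, the chain $x\mapsto\overline{xM_1}$ on the simplex has a unique invariant law $\upsilon$. Its transition operator $P$ contracts centred Lipschitz functions exponentially fast. The $\upsilon$-mean of $\mathbf E\ln|xM_1|$ equals $\lim S_n/n$, which is zero by (A3).

Summing the iterates of this function gives a Lipschitz function $g_1$ with the following property. If

$$\ell(x)=\ln|x|+g_1(\bar x),\qquad\Delta(x)=\ell(xM_1)-\ell(x),$$

then $\mathbf E\Delta(x)=0$ and $|\Delta(x)-X_1|\le C$. Hence $S_n$ stays within a bounded distance of a martingale with stationary ergodic square-integrable increments. It follows that $\sigma^2=\int\mathbf E\Delta(x)^2\,\upsilon(dx)$, which is positive by (A3). The martingale invariance principle gives (1) with $\alpha=2$ and $C_n=\sqrt n$.

In the same way there is a Lipschitz function $g_2$ such that

$$\mathbf E\Delta(x)^2+Pg_2(\bar x)-g_2(\bar x)=\sigma^2.\tag{18}$$

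Let $\beta\in[0,\infty]$ solve $\beta(\beta+1)=2c/\sigma^2$. The nonnegative function $\kappa(x)=-x\varphi'(x)/\varphi(x)$ satisfies

$$x\kappa'=\kappa+\kappa^2-2x^2q/\sigma^2.$$

If $\kappa$ were below a fixed level less than $\beta$ at a sufficiently large point, it would later become negative. If it were above a fixed level greater than $\beta$, it would explode in finite time. Therefore $\kappa\to\beta$.

For $c<\infty$, then, $\varphi$ is regularly varying with index $-\beta$. The value $\Lambda(\infty)$ is infinite for $c<\sigma^2$ and finite for $c>\sigma^2$. Since $\varphi'(\infty)=0$, we also have

$$\frac{\sigma^2}{2}\varphi'(y)+\int_y^\infty q\varphi=0.\tag{19}$$

**Lemma 8.** *Let $\beta<1+\delta$. There are functions $\Phi_\pm\ge0$, vanishing at $0$, such that for all but finitely many $z$,*

$$\mathbf E_z\Phi_+(Z_1)\le\Phi_+(z),\qquad\mathbf E_z\Phi_-(Z_1)\ge\Phi_-(z).$$

*If $\Lambda(\infty)=\infty$, then $\Phi_\pm(z)\sim\Lambda(\ln|z|)$ as $|z|\to\infty$. Otherwise $\Phi_-(z)$ tends to its supremum, which is finite and not attained.*

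*Proof.* Choose $\beta'$ and $\varepsilon>0$ with

$$\max(1,\beta)<\beta'<1+\delta,\qquad2\varepsilon\le\min\Big(1+\delta-\beta',\frac{\delta}{2+\delta}\Big).$$

For either sign set

$$f(y)=\int_2^y\varphi(t)(1\pm t^{-\varepsilon})\,dt,\qquad\Phi(x)=f(\ell(x))+\tfrac12f''(\ell(x))g_2(\bar x)$$

when $|x|$ exceeds a large constant, and $\Phi(x)=0$ otherwise. For large $y$,

$$|f''(y)|\le C\varphi(y)/y,\qquad|f'''(y)|\le C\varphi(y)/y^2,\qquad\Lambda(y)\le C\varphi(y)y^{\beta'}.$$

The stated behaviour at infinity follows, since $f(2y)-f(y)\ge C^{-1}y\varphi(y)$.

Let $y=\ell(z)$ be large. Call a term *negligible* if it is $O(\varphi(y)y^{-1-2\varepsilon})$. We claim that, up to negligible terms,

$$\mathbf E_z\Phi(Z_1)-\Phi(z)=\frac{\sigma^2}{2}f''(y)+\int_y^\infty f'q.\tag{20}$$

Put $x=z+\eta_1$, $t=\ln^+|\eta_1|$, and $E=\{|X_1|+\ln^+\zeta_1\le y/4\}$.

*The event $E^c$.* We have $\mathbf P(E^c)\le Cy^{-2-\delta}$ and $\mathbf E(|X_1|;E^c)\le Cy^{-1-\delta}$. Also,

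$$\mathbf E\big((t-y)^+;E^c\big)\le\int_y^\infty\min\big(q(u),\mathbf P(E^c)\big)\,du\le Cy^{-1-\delta/2}.$$

For every vector $x'$, concavity of $\Lambda$ gives

$$\Phi(x')\le C\varphi(y)\big(y^{\beta'}+(\ln|x'|-y)^+\big).$$

Given $Q_1$ and $\eta_1$, the mean of $(\ln|Z_1|-y)^+$ is at most $C+|X_1|+(t-y)^+$, by Jensen's inequality. So the contributions of $E^c$ to the means of $\Phi(Z_1)$, $\Phi(xM_1)$, $\Phi(zM_1)$ and $f(\max(y,t))$ are negligible.

*Branching fluctuations.* Let $\vartheta=|Z_1-xM_1|/|xM_1|$. On $E$,

$$\mathbf E(\vartheta^2\mid Q_1,\eta_1)\le C(\zeta_1+e^{-X_1})/|x|\le Ce^{-y/2}.$$

Considering $\vartheta\le1/2$ and $\vartheta>1/2$ separately, we get

$$|\Phi(Z_1)-\Phi(xM_1)|\le C\vartheta\ln|xM_1|.$$

The mean of this difference on $E$ is exponentially small in $y$.

*Immigration.* On $E\cap\{t\le y/2\}$, the difference $\Phi(xM_1)-\Phi(zM_1)$ is exponentially small. On $E\cap\{t>y/2\}$ it equals

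$$f(\max(y,t))-f(y)+O\big(\varphi(y)(1+|X_1|)\big).$$

By Hölder's inequality, $\mathbf E(1+|X_1|;\,t>y/2)\le Cy^{-1-\delta/(2+\delta)}$. Moreover, $\mathbf Ef(\max(y,t))-f(y)=\int_y^\infty f'q$. This gives the integral in (20).

*The linear step.* On $E$ we have $|\Delta(z)|\le y/2$. Apply Taylor's formula to $\Phi(zM_1)-\Phi(z)$. The remainder has mean at most

$$C\varphi(y)y^{-2}\,\mathbf E(1+|\Delta(z)|^3;E)\le C\varphi(y)y^{-1-\delta}.$$

Dropping the restriction to $E$ in the main terms causes an error of the same order. By (18) and $\mathbf E\Delta(z)=0$, the main terms add up to $\sigma^2f''(y)/2$. This proves (20).

By (19), the right side of (20) equals

$$\mp\Big(\frac{\varepsilon\sigma^2}{2}\varphi(y)y^{-1-\varepsilon}+\int_y^\infty q(u)\varphi(u)(y^{-\varepsilon}-u^{-\varepsilon})\,du\Big).$$

This dominates the negligible terms and has the required sign. ∎

## 3. Proofs of the main results

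### Proof of Theorem 1

*First part.* Keep only the immigrants arriving during the $I$-core. Let $Y_{n,I}$ be the number of their descendants at the end of the core, divided by its quenched mean. We show that, for every $\varepsilon>0$,

$$\lim_{I\to\infty}\limsup_{n\to\infty}\mathbf P(|Y_n-Y_{n,I}|>\varepsilon)=0.\tag{21}$$

Consider the immigrants arriving before the core. By Lemma 4(b), their contribution to $|m_{a_n}|$ is stochastically dominated by the corresponding sum over $D^*_{I+1},D^*_{I+2},\dots$. By Lemma 5 and (7), that sum tends to zero a.s. as $I\to\infty$. Since $\|M_B\|$ is tight, their contribution to $m_{b_n}$ also tends to zero in probability in the iterated limit.

By the conditional Markov inequality, these immigrants have no descendants at time $b_n$ with probability tending to one. The same argument shows that $m_{b_n}$ and $Z_{b_n}$ are tight.

By Lemma 4(b), the environment after $b_n$ may be represented as $A_1^*\cdots A^*_{\nu(n)}$. By tightness, it suffices to treat finitely many values $z$ of $Z_{b_n}$ and a bounded set of values $y$ of $m_{b_n}$. Apply Lemma 6(a),(b) at the times $\Theta_I$ and $\Theta_{\nu(n)}$. At both times the ratio of the population size to its mean is close to $\Xi(z)/\xi(y)$. Since $\xi$ is Lipschitz and $\xi\ge\xi(0)>0$, this proves (21).

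At time $n$, both the population and its mean are asymptotically multiples of the same vector. This proves the assertion about $Z_n-Y_nm_n$.

By Lemma 4(a), $Y_{n,I}$ converges in distribution to the corresponding ratio in the starred environment. By Lemmas 5 and 6, as $I\to\infty$ this ratio converges in probability to $\Xi(Z_0^*)/\xi(m_0^*)=\gamma$. Hence $Y_n\stackrel{D}{\to}\gamma$. The last assertion of the theorem follows from Lemma 6(c), because $\xi$ is affine.

*Second part.* Put $n_0=0$ and $J_i=(n_{i-1},n_i]$. The words on these intervals are independent. Let $K_i$ be the $I$-core of the word on $J_i$, and let $Y_I^{(i)}$ be the associated ratio. Let $\iota(j)$ be the index of the interval containing $\tau_{n_j}$. It is defined with probability tending to one.

By Lemma 4(a),(c) and (12), with probability tending to one the $I$-core of $Q_1\cdots Q_{n_j}$ lies inside $J_{\iota(j)}$. It then equals $K_{\iota(j)}$, because suffixes of descending words are descending and prefixes of ascending words are ascending. By (21), we may replace $Y_{n_j}$ by $Y_I^{(\iota(j))}$ in (2) and let $I\to\infty$ afterwards.

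We have $\tau_{n_j}=\tau_{n_l}$ exactly when $\iota(j)=\iota(l)$. It therefore remains to show that $\iota$ is asymptotically independent of $(K_1,\dots,K_k)$.

Extend each $K_i$ to the left by an independent number of further blocks, binomially distributed with parameters $R$ and $1/2$. Let $l_i$ be the length of the extended core, and let $O_i$ be the pair of words outside it. By Lemma 4(a), given the extended core, the law of $O_i$ depends only on $l_i$.

In the limit, $l_i-|K_i|$ is independent of $K_i$. It is a sum of $R$ i.i.d. integer variables that take both values $0$ and $1$ with positive probability. As $R\to\infty$, the law of such a sum becomes invariant under fixed shifts in total variation. So the law of $(K_i,O_i)$ approaches the product of its marginals when first the interval lengths and then $R$ tend to infinity.

For fixed $R$, (7) and (12) show that $\min_{J_i}S$ is a function of $O_1,\dots,O_i$ plus a tight error. For $i\le j$ with $i\ne\iota(j)$, this minimum exceeds $L_{n_j}$ by an amount tending to infinity in probability. Indeed, $J_i$ lies outside any fixed core of $Q_1\cdots Q_{n_j}$ with probability tending to one, and (12) applies.

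Thus, with probability tending to one, $\iota$ coincides with a function of $O_1,\dots,O_k$. The required independence follows. ∎

### Proof of Theorem 2

*First part.* Use the enlarged letters and the class $\mathcal Z$ from the proof of Lemma 7. By Hypothesis B we may choose $h_-$ so that, with positive probability, $M_1h_-<h_-$ and all $F_1^{(i)}(\{0\})>0$. The lemmas hold for this choice.

Put $\widetilde U=\Gamma_{\mathcal D\cap\mathcal Z}$. The events $\{D_i^*\cdots D_1^*\in\mathcal Z\}$ decrease in $i$. By Lemma 2(c),

$$\widetilde U(s)/U(s)\to k_1:=\lim_i\mathbf P(D_i^*\cdots D_1^*\in\mathcal Z).$$

By Lemma 5, the populations obtained from $0$ after $i$ independent descending blocks form a tight sequence. From every state, one further block leads to $0$ with positive probability. Hence $k_1>0$. Since $\mathcal P\ge\widetilde U$ and $U(1)=\infty$, the chain is recurrent.

We may therefore apply Lemma 2(c) to the blocks of $\mathcal Z$, with the events that their concatenation in reverse order is descending. This shows that $\widetilde U(s)/\mathcal P(s)$ has a limit $k_2\in[0,1]$.

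*Second part.* Apply Lemma 2(c) to $\mathcal A$, with the events that the chain does not return to $0$ along $A_1^*\cdots A_i^*$. By Lemma 6(c), their intersection has positive probability. Thus $\mathcal T(s)\ge C^{-1}V(s)$ near $1$. In particular, $\mathbf ET=\infty$.

By (17) and Lemma 3,

$$\mathcal P(s)\le\frac{C}{(1-s)V(s)}\le CU(s).$$

Hence $k_2>0$ and $\mathcal P\sim(k_1/k_2)U$. Since $(1-s)U(s)V(s)\to1/\chi$, we obtain $\mathcal T\sim(\chi k_2/k_1)V$. Now (3) follows from (8).

*Third part.* Let $\mathcal E(s)$ be the exponential in (3). Then

$$(1-s)\frac{\mathcal E'(s)}{\mathcal E(s)}=(1-s)\sum_{n\ge1}s^{n-1}\mathbf P(r_n>1).$$

By Karamata's theorem, this tends to $\rho$ if and only if (4) holds. As $\mathcal E'$ is monotone, this convergence is equivalent to regular variation of $\mathcal E$ with index $\rho$ in the variable $1/(1-s)$. By (3) and monotonicity of $\mathbf P(T>n)$, that is in turn equivalent to regular variation of the tail with index $\rho-1$. Lemma 7 gives (5). ∎

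### Proof of Theorem 3

*First part.* Let $c<\infty$. We show that $n^{-1/2}\ln^+|Z_n|$ is uniformly integrable and converges in distribution to an a.s. positive variable $\mathcal Y$. Set

$$R_n=\max\Big(0,\ \max_{1\le j\le n}\big(\ln^+|\eta_j|+S_n-S_{j-1}\big)\Big)\ge S_n-L_n.$$

Given the environment and the immigrants, the mean of $|Z_n|$ is at most $Cne^{R_n}$. Hence

$$\mathbf P\big(\ln|Z_n|>R_n+\ln(Cn)+u\big)\le e^{-u}.\tag{22}$$

Doob's inequality and the bound $q(x)\le Cx^{-2}$ give $\mathbf P(R_n>u\sqrt n)\le Cu^{-2}$. Uniform integrability follows.

For a lower bound, first retain just one immigrant from each nonempty group. Theorem 1 applies to this smaller process, with $\gamma>0$. Its proof shows that the logarithm of the quenched mean is $S_n-L_n$ plus a tight term. Thus $\ln|Z_n|$ is at least $S_n-L_n$ minus a tight term, with probability tending to one.

Suppose next that $R_n>S_n-L_n+\varepsilon\sqrt n$, and let $j$ be a maximizing index. Then

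$$\ln|\eta_j|+S_l-S_{j-1}>\varepsilon\sqrt n\qquad\text{for all }l\le n.$$

Also, $n^{-1/2}\max_{l\le n}\ln^+\zeta_l\to0$ in probability. By (16), the relative variance of the progeny of $\eta_j$ tends to zero. Together with (22), these two bounds give

$$n^{-1/2}\big(\ln^+|Z_n|-R_n\big)\to0\quad\text{in probability}.$$

The convergence of $R_n/\sqrt n$ is proved as for perturbed random walks [11]. Fix $\varepsilon>0$. The points $(j/n,n^{-1/2}\ln^+|\eta_j|)$ with second coordinate above $\varepsilon$ converge to a Poisson process with intensity $2cu^{-3}\,dt\,du$.

Replace the corresponding letters by independent letters conditioned to have $\ln^+|\eta|\le\varepsilon\sqrt n$. The new sequence is independent of the points. The number of replacements is tight, and $\max_{j\le n}|X_j|/\sqrt n\to0$ in probability. So, by (7), the path of $S$ changes by $o(\sqrt n)$ in probability.

Hence the points and the rescaled path converge jointly to a Poisson process and an independent Brownian motion. Up to $\varepsilon$ and a term tending to zero, $R_n/\sqrt n$ is an a.s. continuous functional of this pair. Letting $\varepsilon\to0$ gives convergence to some $\mathcal Y$. It is positive because $R_n\ge S_n-L_n$.

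*Second part.* Put $N_n(z)=\sum_{k<n}\mathbf P(Z_k=z)$, and suppose that $\beta<1+\delta$. Let $a$ be the maximum of $\Phi_-$ over $0$ and the exceptional states of Lemma 8. Set $\Psi=(\Phi_--a)^+$. Then $\mathbf E_z\Psi(Z_1)\ge\Psi(z)$ for every $z$.

The set of states is unbounded, because the quenched means are. So $\Psi$ is not identically zero, and some state $z_0$ satisfies $\Psi(z_0)=0<\mathbf E_{z_0}\Psi(Z_1)$. Since $z_0$ is accessible from $0$,

$$\mathbf E\Phi_-(Z_n)\ge\mathbf E\Psi(Z_n)\ge C^{-1}N_n(0)-C.\tag{23}$$

If $\Lambda(\infty)<\infty$, the left side is bounded and the chain is transient.

If $\beta\ge1+\delta$, use a quantile coupling to retain only part of each group of immigrants. We can do this so that the new value of $c$ has $1<\beta<1+\delta$. The smaller process is transient, and by monotonicity so is the original one.

Thus the chain is transient whenever $\Lambda(\infty)<\infty$. In that case (6) holds with $\theta=\Lambda(\infty)\mathbf P(T=\infty)$.

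*Third part.* Let $\Lambda(\infty)=\infty$, so that $\beta\le1$. The function $\Lambda$ is concave and regularly varying with index $1-\beta$. By the first part and Lemma 8,

$$\mathbf E\Phi_\pm(Z_n)\sim\Lambda(\sqrt n)\,\mathbf E\mathcal Y^{1-\beta}.\tag{24}$$

Put $b(z)=\mathbf E_z\Phi_+(Z_1)-\Phi_+(z)$. Then

$$\mathbf E\Phi_+(Z_n)=\sum_zN_n(z)b(z),\tag{25}$$

and $b(z)\le0$ outside a finite set. Since the left side tends to infinity, the chain is recurrent.

Decomposition at the last zero gives $N_n(z)\le\lambda(z)N_n(0)$ and $N_n(z)/N_n(0)\to\lambda(z)$. The left side of (25) is nonnegative, so Fatou's lemma gives $\sum_z\lambda(z)|b(z)|<\infty$. By dominated convergence, $\mathbf E\Phi_+(Z_n)/N_n(0)$ has a finite limit. This limit is positive by (23) and (24). Consequently,

$$\sum_{k<n}p_k\sim\theta_1\Lambda(\sqrt n)\qquad\text{for some }\theta_1\in(0,\infty).$$

The right side is regularly varying with index $(1-\beta)/2\in[0,1/2]$. Karamata's theorem, (17) and monotonicity of $\mathbf P(T>n)$ now give (6).

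For $c<\sigma^2$ the tail has index $\rho-1$ with $\rho=(1+\beta)/2$, which is the stated value. Lemma 7 gives (5).

Finally, integrating (19) yields

$$\varphi(y)-\varphi(\infty)=\frac2{\sigma^2}\int_y^\infty(u-y)q(u)\varphi(u)\,du.$$

If $\varphi(\infty)>0$, this shows that $\int_0^\infty uq(u)\,du<\infty$. Conversely, if that integral is finite, the right side is at most $\varphi(y)/2$ for large $y$, so $\varphi(\infty)>0$. Thus $\Lambda(x)$ is of order $x$ exactly when $\mathbf E(\ln^+|\eta_1|)^2<\infty$. ∎
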